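\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\begin{document}
\title[The period map of a stratum is affine]
{The period map of a projectivised stratum of holomorphic differentials is affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every genus and every signature, the period map from the projectivised stratum $\PP\HH_g(\mu)$ to the Satake compactification of $\cA_g$ is an affine morphism. In particular, the homologically marked cover of every stratum is Stein. We then show, in all genera, that the two classical constructions of complete curves in $\cM_g$ fail for strata. A general complete intersection curve of high degree in the Satake compactification of a noncomplete subvariety of $\cM_g$ lifts to no stratum. Neither does a complete nonisotrivial family of Galois covers of a fixed curve. Whether some stratum contains a complete curve remains open.
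\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq2$ and a partition $\mu=(m_1,\ldots,m_n)$ of $2g-2$ into positive parts. A point of the projectivised stratum $\PP\HH_g(\mu)$ is a smooth complex curve of genus $g$ with distinct ordered points $p_1,\ldots,p_n$ for which $\sum_i m_ip_i$ is a canonical divisor. Two basic questions are whether this space is affine and whether it contains a complete curve; see~\cite[Section~6.2]{ChenYu}.

Before projectivising there are no complete curves~\cite{Gendron,ChenComplete}. There are also none in projectivised strata with poles~\cite{ChenAffineGeometry,ChenAffine,ChenTahar}. In the holomorphic case, the hyperelliptic components and the nonvarying strata of low genus treated in~\cite{ChenAffine} are affine. Mullane~\cite{Mullane} recently proved that a complete curve can exist only if
\[
 \kappa_\mu:=\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}>12 .
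\]
This rules out complete curves for $g\leq5$, but every signature with $g\geq7$ satisfies the inequality.

Our main theorem is a relative form of affineness with no restriction on $g$ or $\mu$. Let $\cA_g^*$ be the Satake compactification of the moduli space of principally polarised abelian varieties.

\begin{theorem}\label{thm:main}
The period map $\PP\HH_g(\mu)\to\cA_g^*$, which sends a differential to the Jacobian of its curve, is an affine morphism. The same holds with a full level structure.
\end{theorem}

We fix a level $\ell\geq3$ so that all spaces carry universal families. Let $M$, $P_\mu$ and $A$ be the versions of $\cM_g$, $\PP\HH_g(\mu)$ and $\cA_g$ with symplectic level-$\ell$ structure, and let $A^*$ be the Satake compactification of $A$.

\begin{corollary}\label{cor:main}
The following hold for every $g$ and $\mu$.
\begin{enumerate}
\item The complement in $P_\mu$ of the zero locus of any Siegel modular form of level $\ell$ and positive weight is affine.
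\item The space of points of $\PP\HH_g(\mu)$ equipped with a symplectic basis of $H_1(C,\ZZ)$ is Stein.
\item Let $W$ be a normal variety and let $U\subset W$ be open with complement of codimension at least two. A morphism $U\to P_\mu$ extends to $W$ if and only if its period map extends to a morphism $W\to A^*$.
\end{enumerate}
\end{corollary}

All three statements fail for $\cM_g$ when $g\geq3$, because the Satake boundary of $\cM_g$ has codimension two. That small boundary is the first classical source of complete curves in $\cM_g$: one cuts the compactification by general hypersurfaces. The second source is the construction of Kodaira and Atiyah~\cite{Kodaira,Atiyah}, which takes cyclic covers of a fixed curve with moving branch points. Accounts of both are given in~\cite{HarrisMorrison,GR}.

We say that a morphism from a projective variety $Z$ to $M$ \emph{lifts to a stratum} if, for some $\mu$ and some finite surjective $Z'\to Z$, the composite $Z'\to M$ factors through $P_\mu$. The next result is a Lefschetz theorem for this property.

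\begin{theorem}\label{thm:lefschetz}
Let $W$ be a normal projective variety of dimension $d\geq2$ with a very ample divisor $H$. Let $U\subset W$ be open with complement of codimension at least two, and let $\varphi:U\to M$ be a nonconstant morphism whose period map extends to $W\to A^*$. For $m\gg0$, let $B\subset U$ be the intersection of $d-1$ general members of $|mH|$. Then $\varphi|_B$ lifts to a stratum if and only if $\varphi$ extends to a morphism $W\to M$ which lifts to a stratum.
\end{theorem}

Thus general hypersurface sections cannot turn a noncomplete subvariety of $M$ into a complete curve in a stratum. The covering construction fails as well.

\begin{theorem}\label{thm:galois}
Let $f:X\to B$ be a nonisotrivial family of smooth curves of genus $g$ over a smooth complete curve, and let $G$ be a finite group of automorphisms of $X$ over $B$. If the family lifts to a stratum, then $X/G\to B$ is nonisotrivial and has fibre genus at least three.
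\end{theorem}

Theorem~\ref{thm:main} rests on two facts. Write $\cE$ for the Hodge bundle, $\cL\subset\cE$ for the tautological line bundle, and $\lambda,\eta$ for their first Chern classes. First, on the closure of the stratum, $12\lambda-\kappa_\mu\eta$ is represented by an effective divisor whose support is the entire boundary. Second, $\lambda-\eta$ is nef, and it is relatively ample over $\Mbar_{g,n}$. Together these give a boundary divisor that becomes ample after adding a multiple of $\lambda$. For the other two theorems we use that, on a complete curve in a stratum, $\cL$ is the maximal destabilising subbundle of $\cE$. It is therefore preserved by automorphisms and controlled by the restriction theorem for Harder--Narasimhan filtrations.

Several ideas come from earlier work. The relation $12\lambda=\kappa_\mu\eta$ on the open stratum is proved in~\cite{ChenTautological}, and versions with boundary terms appear in~\cite{KorotkinZograf,EKZ}. Chen~\cite{ChenAffine} proves affineness by finding an ample divisor supported on the boundary. Applying semipositivity to $\cE/\cL$ is Mullane's idea~\cite{Mullane}. The filtration in Section~\ref{sec:line} is the one that Yu and Zuo use for Teichm\"uller curves~\cite{YuZuo}. The first-order obstruction in the proof of Theorem~\ref{thm:galois} is the one behind Keel's example of a nef line bundle that is not semiample~\cite[Section~3]{Keel}.

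We do not decide whether complete curves exist in strata, and we do not enlarge Mullane's list of signatures without them. Our results hold in every genus, but they exclude only the complete curves described above.

\section{Families in the closure of a stratum}\label{sec:families}

Put $a_i=m_i+1\geq2$ and $N=\sum_i a_i=2g-2+n$. Then
\begin{equation}\label{eq:kappa}
 \kappa_\mu=N-\sum_i\frac1{a_i}.
\end{equation}
Our projective bundles parametrise lines, so $\cL=\OO_{\PP\cE}(-1)$.

Let $P$ be an irreducible component of $P_\mu$. Let $\mathcal Z$ be the closure of its image in the projectivised Hodge bundle over $\Mbar_{g,n}$. This is the incidence variety compactification of~\cite{BCGGM}, although we need no description of its boundary. The stratum is closed in $\PP\cE|_{\cM_{g,n}}$, so every point added by taking the closure has a singular underlying curve.

The proper Deligne--Mumford stack $\mathcal Z$ admits a finite surjective morphism from a scheme~\cite[Th\'eor\`eme~16.6]{LMB}. We take a dominant component of this scheme and normalise it in the function field of a dominant component of its fibre product with $P$. This gives a normal complete variety $Y$, finite over $\mathcal Z$, with a family of stable pointed curves
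\[
 f:\cC\longrightarrow Y,\qquad \sigma_1,\ldots,\sigma_n:Y\longrightarrow\cC,
\]
and a line subbundle $\cL\subset\cE=f_*\omega_f$. The locus $Y^\circ$ of smooth fibres maps finitely onto $P$. We write $\partial Y=Y\setminus Y^\circ$.

Let $D_i=\sigma_i(Y)$, $D=\sum_iD_i$ and $K=c_1(\omega_f)$. On $Y$ we use the classes
\[
 \lambda=c_1(\cE),\quad \eta=c_1(\cL),\quad \psi_i=\sigma_i^*K,\quad
 \kappa_1=f_*\bigl((K+D)^2\bigr).
\]
Let $\delta$ be the pullback of the boundary of $\Mbar_{g,n}$. It is an effective Cartier divisor with support $\partial Y$. The symbol $\sim$ denotes $\QQ$-linear equivalence. We use four standard results.
\begin{enumerate}
\item[(a)] Mumford's formula reads $12\lambda\sim\kappa_1-\sum_i\psi_i+\delta$; see~\cite[Chapter~XIII]{ACG}.
\item[(b)] The class $\kappa_1$ is ample on $\Mbar_{g,n}$~\cite{Cornalba}.
\item[(c)] The Hodge bundle of a family of stable curves is nef. Over a curve with smooth general fibre this is Fujita's theorem~\cite{Fujita}. If the general fibre is singular, then after a finite base change the Hodge bundle is an extension of a trivial bundle by the Hodge bundles of the normalised components, so it is again nef.
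\item[(d)] The period map extends to a morphism $\Mbar_g\to\cA_g^*$. The ample $\QQ$-line bundle of modular forms of weight one pulls back to $\lambda$; see~\cite[Chapter~V]{FaltingsChai}.
\end{enumerate}
Since $Y$ is normal and $A^*\to\cA_g^*$ is finite, (d) shows that the period map $Y^\circ\to A$ extends to $Y\to A^*$.

\begin{proposition}\label{prop:boundary}
There are effective $\QQ$-Cartier $\QQ$-divisors $S_1,\ldots,S_n$ and $\Delta$ on $Y$, supported on $\partial Y$, such that
\[
 S_i\sim a_i\psi_i-\eta,\qquad \Delta\sim12\lambda-\kappa_\mu\eta,\qquad \Delta\geq\delta .
\]
\end{proposition}

\begin{proof}
The total space $\cC$ is normal, since $Y$ is normal, the general fibre is smooth and all fibres are nodal. The inclusion $\cL\subset\cE$ gives a section of $\omega_f\otimes f^*\cL^{-1}$. Its divisor is $\sum_im_iD_i+V$, where $V$ is an effective Cartier divisor lying over $\partial Y$. Therefore
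\begin{equation}\label{eq:logcanonical}
 K+D\sim f^*\eta+\sum_ia_iD_i+V .
\end{equation}
By adjunction, $K+D$ is trivial on each $D_i$ and $\sigma_i^*D_i\sim-\psi_i$. Pulling~\eqref{eq:logcanonical} back by $\sigma_i$ shows that the effective divisor $S_i:=\sigma_i^*V$ has class $a_i\psi_i-\eta$.

As $f$ is equidimensional, each component of $V$ dominates a prime divisor $T\subset\partial Y$. Let $C_v$ run over the irreducible components of the fibre over the generic point of $T$, and let $h_v\geq0$ be the multiplicity of $V$ along $C_v$. Intersecting~\eqref{eq:logcanonical} with $K+D$ and pushing forward gives
\[
 \kappa_1\sim N\eta+Q,
\]
where $Q$ is supported on $\partial Y$ and has coefficient $\sum_vh_v\deg(K+D)|_{C_v}$ along $T$. Define
\[
 \Delta:=\delta+Q-\sum_i\frac{S_i}{a_i}.
\]
Mumford's formula and~\eqref{eq:kappa} give
\[
 12\lambda\sim N\eta+Q-\sum_i\frac{\eta+S_i}{a_i}+\delta=\kappa_\mu\eta+\Delta .
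\]
In particular, $\Delta$ is $\QQ$-Cartier.

The section $\sigma_i$ lies in the smooth locus of $f$. Hence the coefficient of $S_i$ along $T$ is $h_v$, where $C_v$ is the component that $\sigma_i$ meets. The coefficient of $\Delta-\delta$ along $T$ is therefore
\begin{equation}\label{eq:coefficient}
 \sum_v h_v\,\deg\Bigl(K+\sum_i\Bigl(1-\frac1{a_i}\Bigr)D_i\Bigr)\Big|_{C_v}.
\end{equation}
On a geometric fibre, $K$ has negative degree only on a smooth rational component with exactly one node, and there its degree is $-1$. By stability such a component carries at least two marked points. Each contributes $1-1/a_i\geq1/2$. Every term of~\eqref{eq:coefficient} is thus nonnegative, and $\Delta\geq\delta$.
\end{proof}

The same computation applies to a smooth family over a smooth complete curve $B$ mapping to $P_\mu$. In that case there are no boundary terms, and we recover the known relations
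\begin{equation}\label{eq:complete}
 12\deg\cE=\kappa_\mu\deg\cL,\qquad a_i\deg\psi_i=\deg\cL .
\end{equation}

\section{Affineness of the period map}

\begin{proposition}\label{prop:ample}
There is an effective $\QQ$-Cartier $\QQ$-divisor $R$ with support exactly $\partial Y$ such that $R+s\lambda$ is ample on $Y$ for all $s\gg0$.
\end{proposition}

\begin{proof}
By (c), the quotient bundle $\cE/\cL$ is nef, and so is its determinant $\lambda-\eta$. This class is also relatively ample for $Y\to\Mbar_{g,n}$, because $Y$ is finite over $\PP\cE$ and $-\eta=c_1(\OO_{\PP\cE}(1))$. By (b), the class
\[
 \kappa_1+t(\lambda-\eta)
\]
is ample for small rational $t>0$. Adding a nef class preserves ampleness, so it is ample for every rational $t>0$.

Take $t=2\kappa_\mu+\sum_i1/a_i$. Mumford's formula and Proposition~\ref{prop:boundary} give
\begin{align*}
 \kappa_1+t(\lambda-\eta)
 &\sim(12+t)\lambda-\delta+\sum_i\frac{\eta+S_i}{a_i}-t\eta\\
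 &=(12+t)\lambda-\delta+\sum_i\frac{S_i}{a_i}-2\kappa_\mu\eta\\
 &\sim(t-12)\lambda+2\Delta-\delta+\sum_i\frac{S_i}{a_i}.
\end{align*}
Set $R=2\Delta-\delta+\sum_iS_i/a_i$. It is supported on $\partial Y$ and satisfies $R\geq\delta$, so its support is all of $\partial Y$. We have shown that $R+(t-12)\lambda$ is ample. Since $\lambda$ is nef, $R+s\lambda$ is ample for all $s\geq t-12$.
\end{proof}

We shall use Chevalley's theorem: if a noetherian separated scheme is the image of an affine scheme under a finite surjective morphism, then it is affine.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a Siegel modular form of level $\ell$ and weight $k>0$. The sets $\{F\neq0\}$ are affine and cover $A^*$. It suffices to show that their preimages in $P_\mu$ are affine.

Fix a component $P$ of $P_\mu$ on which $F$ does not vanish identically, and construct $Y$ as in Section~\ref{sec:families}. By (d), $F$ defines an effective divisor $Z_F\sim k\lambda$ on $Y$. By Proposition~\ref{prop:ample}, the effective $\QQ$-divisor $R+(s/k)Z_F$ is ample for $s\gg0$. The complement of its support is therefore affine. That complement is $Y^\circ\setminus\{F=0\}$, and it maps finitely onto $P\setminus\{F=0\}$.

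Taking the disjoint union over all such components and applying Chevalley's theorem, we see that $P_\mu\setminus\{F=0\}$ is affine. Hence $P_\mu\to A^*$ is affine, and so is its composite with the finite map $A^*\to\cA_g^*$. Since $P_\mu$ maps finitely onto the coarse space of $\PP\HH_g(\mu)$, Chevalley's theorem also gives the statement without level structure.
\end{proof}

Let $P_\mu^{\rm un}$ be the locally closed reduced subscheme of $\PP\cE|_M$ consisting of the differentials with signature $\mu$ and unlabelled zeros. The map $P_\mu\to P_\mu^{\rm un}$ is finite and surjective, so $P_\mu^{\rm un}\to A^*$ is affine too.

\begin{lemma}\label{lem:extension}
Let $W$ be a normal variety, let $U\subset W$ be open with complement of codimension at least two, and let $\rho:W\to A^*$ be a morphism. Every morphism over $A^*$ from $U$ to $P_\mu$ or to $P_\mu^{\rm un}$ extends uniquely to $W$.
\end{lemma}

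\begin{proof}
Let $O\subset A^*$ be an affine open set. Its preimage in the stratum is affine, say $\operatorname{Spec}\Lambda$. Over $O$, the given morphism corresponds to a homomorphism
\[
 \Lambda\longrightarrow\Gamma(U\cap\rho^{-1}O,\OO_W)=\Gamma(\rho^{-1}O,\OO_W),
\]
where the equality holds because $W$ is normal. This defines an extension over $\rho^{-1}O$. These extensions are unique, so they glue.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) was shown in the proof of Theorem~\ref{thm:main}, and part (3) follows from Lemma~\ref{lem:extension}.

For part (2), the morphism $\pi:P_\mu\to A$ is affine and of finite type, and $A$ is quasiprojective. The algebra $\pi_*\OO_{P_\mu}$ is therefore generated by a quotient of a locally free sheaf of finite rank. This embeds $P_\mu$ as a closed subscheme of a vector bundle over $A$.

The space in (2) is $P_\mu\times_A\mathfrak H_g$, where $\mathfrak H_g$ is the Siegel upper half space. It is thus a closed analytic subspace of the total space of a holomorphic vector bundle over $\mathfrak H_g$. As $\mathfrak H_g$ is Stein, that total space is Stein, and so is the subspace.
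\end{proof}

\section{The destabilising line bundle}\label{sec:line}

A complete family of curves in a stratum determines its family of differentials. This is a consequence of the following slope computation.

\begin{proposition}\label{prop:HN}
Let $B$ be a smooth complete curve and let $B\to M$ be a nonconstant morphism which lifts to a stratum. Then the maximal destabilising subbundle of $\cE$ on $B$ has rank one, and its pullback is the tautological line bundle of every lift. In particular, the signature and the lift are unique up to relabelling the zeros.
\end{proposition}

\begin{proof}
In characteristic zero, Harder--Narasimhan filtrations commute with pullback by finite maps of smooth curves. We may therefore assume that $B$ itself maps to $P_\mu$. Let $f:X\to B$ be the family and let $D_1,\ldots,D_n$ be the sections of zeros.

The period map of $B$ is nonconstant by Torelli's theorem, so $\deg\cE>0$ by (d). Hence $\deg\cL>0$ by~\eqref{eq:complete}. Put $\Sigma=\sum_im_iD_i$. Since $f_*\omega_f(-\Sigma)=\cL$, restriction to $\Sigma$ gives an injection
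\[
 \cE/\cL\hookrightarrow f_*(\omega_f|_\Sigma).
\]
Filter the target by order of vanishing. Its graded pieces are the line bundles $\sigma_i^*\omega_f^{\otimes k}$ for $1\leq k\leq m_i$. By~\eqref{eq:complete} they have degrees
\[
 \frac{k}{m_i+1}\deg\cL<\deg\cL .
\]
Every nonzero subsheaf of $\cE/\cL$ therefore has slope less than $\deg\cL$. The same then holds for every subsheaf of $\cE$ not contained in $\cL$. Thus $\cL$ is the maximal destabilising subbundle.
\end{proof}

\section{Consequences for complete curves}

We begin with hypersurface sections. We need the restriction theorem of Mehta--Ramanathan~\cite{MehtaRamanathan}, proved for normal varieties in characteristic zero by Flenner~\cite{Flenner}. Applied to the graded pieces of a Harder--Narasimhan filtration, it says the following. Let $\mathcal F$ be a torsion-free coherent sheaf on a normal projective variety with very ample divisor $H$. For $m\gg0$, the Harder--Narasimhan filtration of $\mathcal F$ with respect to $H$ restricts to the Harder--Narasimhan filtration of $\mathcal F|_B$, where $B$ is a general complete intersection curve of members of $|mH|$.

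\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
If $W$ lifts to a stratum, then so does $B$. We prove the converse.

Extend the Hodge bundle from $U$ to a reflexive sheaf on $W$, and let $\cE_1$ be its maximal destabilising subsheaf with respect to $H$. It is saturated. After removing a closed set of codimension at least two from $U$, we may assume that $U$ is smooth and that $\cE_1|_U$ is a subbundle of $\cE$. The general curve $B$ is smooth and irreducible, lies in $U$, and is not contracted by $\varphi$. By the restriction theorem, $\cE_1|_B$ is the maximal destabilising subbundle of $\cE|_B$.

If $\cE_1$ has rank greater than one, then $B$ does not lift, by Proposition~\ref{prop:HN}. Suppose that $\cE_1$ has rank one. It then defines a section of $\PP\cE$ over $U$. Let $\mu$ be the signature of this section at the generic point. Let $U_0\subset U$ be the dense open set on which the signature is $\mu$, which is the set where the number of distinct zeros is largest. The set $U_0$ does not depend on $B$, so the general curve $B$ meets it.

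Assume that $B$ lifts. By Proposition~\ref{prop:HN}, the differentials in $\cE_1|_B$ have constant signature, so $B\subset U_0$. A complete intersection curve of ample divisors meets every divisor in $W$. Hence $W\setminus U_0$ has codimension at least two.

The line bundle $\cE_1$ defines a morphism $U_0\to P_\mu^{\rm un}$ whose period map extends to $W$. By Lemma~\ref{lem:extension} it extends to $W\to P_\mu^{\rm un}$. Composing with the projection to $M$ extends $\varphi$. The finite cover $W\times_{P_\mu^{\rm un}}P_\mu$ of $W$ gives the lift.
\end{proof}

We now turn to covers.

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
The statement is unchanged by finite base change, so we assume that $B$ maps to $P_\mu$. The quotient $\overline X=X/G$ is a family of smooth curves over $B$. Let $h$ be its fibre genus.

Suppose that $h=0$. The branch locus of a finite group acting fibrewise on a smooth family of curves is \'etale over the base. Here it has degree at least three, because $g\geq2$. After a base change it consists of disjoint sections. Three of these trivialise $\overline X$, and the others are constant because $B$ is complete. Only finitely many covers of $\PP^1$ have a given degree and branch locus, so $f$ is isotrivial. This contradiction shows that $h\geq1$.

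By Proposition~\ref{prop:HN}, the group $G$ preserves $\cL$. It acts on $\cL$ by a character and permutes the disjoint sections $D_i$. In particular, the stabiliser of any point of $D_1$ equals the stabiliser $I$ of the whole section. Let $e=|I|$.

Choose a local generator $\omega_b$ of $\cL$. Near $\sigma_1(b)$ there is a fibre coordinate $z$, depending holomorphically on $b$, with
\[
 z(x)^{a_1}=\int_{\sigma_1(b)}^x\omega_b .
\]
Different choices multiply $z$ by a nowhere vanishing function of $b$ alone. Since $I$ multiplies $\omega_b$ by constants, it acts on $z$ by roots of unity, and this action is faithful. Hence $w=z^e$ is a fibre coordinate on $\overline X$ along the image $\overline\sigma$ of $\sigma_1$. It too is well defined up to a function of $b$. Comparing transition functions gives
\begin{equation}\label{eq:positive}
 \deg\overline\sigma^*\omega_{\overline X/B}=e\deg\psi_1=\frac e{a_1}\deg\cL>0 .
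\end{equation}
If $h=1$, the discriminant trivialises the twelfth power of $\overline\sigma^*\omega_{\overline X/B}$, which contradicts~\eqref{eq:positive}. So $h\geq2$.

Suppose that $\overline X\to B$ is isotrivial. After a finite base change, $\overline X=B\times C$, and $\overline\sigma$ is the graph of a morphism $u:B\to C$. For a local coordinate $x$ on $C$, define
\[
 \gamma_x(b)=\frac{\partial^2w/\partial x^2}{\partial w/\partial x}\bigl(b,u(b)\bigr).
\]
This function is holomorphic, and it does not change when $w$ is multiplied by a function of $b$. If $y$ is a second coordinate on $C$, the chain rule gives
\[
 \gamma_x\,u^*dx-\gamma_y\,u^*dy=u^*d\log\frac{dy}{dx}.
\]
The forms $\gamma_x\,u^*dx$ therefore define a holomorphic connection on $u^*T_C$. A line bundle with a holomorphic connection on a complete curve has degree zero. Since $u^*\omega_C=\overline\sigma^*\omega_{\overline X/B}$, this contradicts~\eqref{eq:positive}.

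Thus $\overline X\to B$ is nonisotrivial. As $\cM_2$ is affine, it follows that $h\geq3$.
\end{proof}

To apply the two theorems, let $M^*$ be the normalisation of the closure of the Jacobian locus in $A^*$, taken in the function field of $M$. It is projective and contains $M$ as an open subset.

\begin{corollary}\label{cor:classical}
None of the following complete curves in $M$ lifts to a stratum.
\begin{enumerate}
\item A nonisotrivial family of smooth curves with a fibrewise finite group action whose quotients are all isomorphic to one fixed curve.
\item A general complete intersection curve of high degree in the normalisation of a complete subvariety of $M$ which has dimension at least two and contains a curve as in \textup{(1)}.
\item A general complete intersection curve of high degree in the normalisation of an irreducible closed subvariety $Z\subset M^*$, where $Z\setminus M$ is nonempty and has codimension at least two in $Z$.
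\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:galois}. In (2), if the curve lifted, then the whole subvariety would lift by Theorem~\ref{thm:lefschetz}. So would the curve of type (1) that it contains, which is impossible. In (3), if the curve lifted, then Theorem~\ref{thm:lefschetz} would show that the normalisation of $Z$ maps into $M$. This contradicts $Z\setminus M\neq\emptyset$.
\end{proof}

Part (1) includes the families of Kodaira~\cite{Kodaira}, Atiyah~\cite{Atiyah}, Gonz\'alez-D\'iez--Harvey~\cite{GDH} and Bryan--Donagi~\cite{BryanDonagi}. It also includes nonisotrivial families of Galois covers branched over the complete curves in configuration spaces recently found by Chen, Gounelas and Ottem~\cite{CGO}. Part (2) applies to the higher-dimensional complete subvarieties obtained by iterating Kodaira's construction~\cite{HarrisMorrison}, since their last step supplies a curve of type (1). Part (3) applies to $Z=M^*$ for every $g\geq3$.

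\end{document}
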